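\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cf}{cf}
\newcommand{\CII}{\mathcal{K}_{\mathrm{CII}}}
\newcommand{\parthead}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip\noindent}

\title{A short proof of the classification of CO spaces\\
among continuous images of compact ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A space is CO when each of its closed subsets has a clopen homeomorphic
copy in the space. Bonnet and Rubin determined which continuous images of
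compact ordered spaces are CO. We give a short, self-contained proof of
their theorem.
\end{abstract}

\section{Introduction}\label{s1}

All spaces in this paper are Hausdorff. We say that $X$ is a
\emph{CO space} if for each closed $F\subseteq X$ there is a clopen
$U\subseteq X$ with $F\cong U$, where $\cong$ denotes homeomorphism.
Successor ordinals have this property, because a closed subset of an
ordinal is homeomorphic to its order type. Bonnet and Rubin \cite{BR}
showed that among continuous images of compact ordered spaces there are
very few other examples. Our purpose is to give a simpler proof of this
result.

Some notation is needed for the statement. Write $\CII$ for the class of
continuous images of compact linearly ordered spaces. By an
\emph{ordinal space} we mean a space which is empty or homeomorphic to a
successor ordinal. The \emph{basic spaces} are the following.
\begin{itemize}
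\item The one point compactification $X_{\aleph_1}$ of a discrete set of
size $\aleph_1$. Its \emph{center} is the point at infinity, and we put
$\nu(X_{\aleph_1})=\omega$.
\item The ordered spaces $X_{\lambda,\mu}=\lambda+1+\mu^*$, where
$\lambda$ and $\mu$ are infinite regular cardinals, $\mu$ is uncountable,
and $\mu^*$ is $\mu$ reversed. The \emph{center} is the middle point, and
we put $\nu(X_{\lambda,\mu})=\max(\lambda,\mu)$.
\end{itemize}
For a basic space $Y$ let $\alpha(Y)$ be the ordinal product
$\nu(Y)\cdot\omega$.

\begin{theorem}[Bonnet and Rubin]\label{main}
{\rm(a)} Every nonempty CO space in $\CII$ is homeomorphic to a
topological sum
\[
\beta\oplus Y_0\oplus\dots\oplus Y_{k-1},
\]
in which $k<\omega$, the $Y_i$ are basic spaces, and $\beta$ is a
successor ordinal with $\beta>\alpha(Y_i)$ for all $i<k$.

{\rm(b)} Every such sum is a CO space and belongs to $\CII$.
\end{theorem}

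Part (b) is easy. As in \cite{BR}, the first half of the proof of
Part (a) is the following statement.

\begin{theorem}\label{scat}
Every CO space in $\CII$ is scattered.
\end{theorem}

For ordered spaces the classification is due to Bekkali, Bonnet and Rubin
\cite{BBR}. Shelah \cite{Sh} studied the dual property of Boolean
algebras, and announced a version of Theorem~\ref{scat} for tree algebras
as joint work with Bekkali. Under $\diamondsuit_{\aleph_1}$ there are
compact CO spaces outside the above list \cite{BS}. Bonnet's question
whether all compact CO spaces are scattered is not settled here. The only
earlier proof of Theorem~\ref{main} that we know is the one in \cite{BR}.

\parthead{The plan of the proof.}
Section~\ref{s2} proves Theorem~\ref{scat}, and it contains the main new
idea. A non-scattered CO space gives rise to a coloring of the isolated
points of a compact space which contains an open copy of every other
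coloring of these points. A counting argument in the manner of Cantor
shows that no such coloring exists. This takes the place of the ordinal
$\Omega(X)$, the good points, the codes for ordinals and the
Erd\H{o}s--Rado theorem, on which the proof in \cite{BR} rests.

Section~\ref{s3} describes the scattered members of $\CII$ which look like
an ordinal near all points but one. We read the description directly from
the map of an ordered space onto the given space. Thus we need neither the
orderability theorem of \cite[Section~3]{BR}, nor the tree-like clopen
systems used to prove it, nor the classification in the ordered case.

Section~\ref{s4} shows that certain kinds of points occur only finitely
often in a CO space. In \cite[Theorem~4.2]{BR} this is done by
constructing subspaces of every rank. Here it is reduced to the fact that
a nonempty compact scattered space does not contain two disjoint copies of
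itself. Sections~\ref{s5} and~\ref{s6} put these results together.

Several ideas of \cite{BR} are retained, and they are credited where they
appear, but no result of that paper is assumed. Besides elementary facts
about compact spaces and closed unbounded sets (clubs), we use only
Solovay's theorem \cite[Theorem~8.10]{J}: a stationary subset of an
uncountable regular cardinal $\lambda$ is the union of $\lambda$ disjoint
stationary sets.

\section{Scatteredness of the CO spaces in $\CII$}\label{s2}

We write $\cl(A)$ and $\acc(A)$ for the closure and the set of
accumulation points of $A$, and $\Is(Y)$ for the set of isolated points of
$Y$. The $n$-th Cantor--Bendixson derivative of $Y$ is $Y^{(n)}$. The
largest subset of $Y$ without isolated points is closed, and is denoted by
$\ker(Y)$. So $Y$ is scattered iff $\ker(Y)=\emptyset$.

Closed subspaces of members of $\CII$ belong to $\CII$. Members of $\CII$
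are sequentially compact, since every sequence in a linear ordering has a
monotone subsequence.

\parthead{1. Separating the points of a discrete set.}
The following lemma is a form of the tight Hausdorff property of
\cite[Section~2]{BR}. We derive it from the well-known fact that a
zero-dimensional compact ordered space retracts onto each of its nonempty
closed subsets (compare \cite{R}).

\begin{lemma}\label{tight}
Let $X\in\CII$ and let $D\subseteq X$ be relatively discrete. There are
pairwise disjoint open sets $U_d\ni d$, $d\in D$, with the following
properties.

{\rm(a)} If $F_d\subseteq U_d$ is compact, possibly empty, for every
$d\in D$, then $F=\acc(D)\cup\bigcup_{d\in D}F_d$ is compact.

{\rm(b)} If $k_d\in U_d$ for every $d\in D$, then the map which sends $d$
to $k_d$ and fixes $\acc(D)$ pointwise is a homeomorphism of $\cl(D)$ onto
$\acc(D)\cup\{k_d\mid d\in D\}$.
\end{lemma}

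We call such a family a \emph{tight system} for $D$. It remains tight when
the neighborhoods $U_d$ are shrunk. Since $U_d\cap D=\{d\}$, the set $U_d$
misses $\acc(D)$. So in (a) each $F_d$ is clopen in $F$.

\begin{proof}
Assume that $D\neq\emptyset$. Let $f$ map a compact ordered space $L$
continuously onto $X$. Replacing $L$ by the lexicographic product
$L\times\{0,1\}$, we may assume that every interval $[a,b]$ with $a<b$
contains two consecutive points. Put $H=f^{-1}(\cl(D))$, and define
$\rho:L\to H$ as follows. It fixes $H$, and sends the points below
$\min H$ to $\min H$ and those above $\max H$ to $\max H$. If $a<b$ are
consecutive in $H$, choose $u<v$ in $[a,b]$ which are consecutive in $L$,
and send $[a,u]$ to $a$ and $[v,b]$ to $b$. Then $\rho$ is monotone, and
it is locally constant off $H$. On either side of a point of $H$, either
$H$ accumulates at the point or $\rho$ is constant near the point. So
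$\rho$ is continuous.

Let $g=f\circ\rho:L\to\cl(D)$. The sets $G_d=g^{-1}(d)$, $d\in D$, are
open and pairwise disjoint, and $f^{-1}(d)\subseteq G_d$. Put
$U_d=X\setminus f(L\setminus G_d)$. This is an open neighborhood of $d$
with $f^{-1}(U_d)\subseteq G_d$, so the $U_d$ are pairwise disjoint.

Outside $f^{-1}(\acc(D))$ the map $g$ is locally constant, so the family
of the $G_d$ is locally finite there. Hence $f^{-1}(F)$ is closed, and (a)
follows. For (b) take $F_d=\{k_d\}$, and let $r:F\to\cl(D)$ be the inverse
of the map in question. On $f^{-1}(F)$ we have $r\circ f=g$, and
$f:f^{-1}(F)\to F$ is a quotient map. So $r$ is a continuous bijection
between compact spaces.
\end{proof}

\parthead{2. A non-scattered CO space yields a universal coloring.}
The next notion isolates the one consequence of the CO property that this
section needs.

\begin{defn}
Let $Z$ be an infinite compact space in which $\Is(Z)$ is dense. A
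\emph{coloring} of $Z$ is a function from $\Is(Z)$ to $\omega$. A coloring
$e$ is \emph{universal} if for every coloring $c$ there is a homeomorphism
$h$ of $Z$ onto an open subset of $Z$ such that $e(h(d))=c(d)$ for all
$d\in\Is(Z)$.
\end{defn}

We shall record the color of a point by putting a small compact set in its
place. This is akin to the fattenings of \cite[Section~2]{BR}.

\begin{prop}\label{exists}
If $X\in\CII$ is a non-scattered CO space, then some closed subspace of
$X$ has a universal coloring.
\end{prop}

\begin{proof}
For a space $Y$ let $\Bd(Y)$ be the boundary of $\ker(Y)$ in $Y$. For
$y\in Y$ let $\hgt^Y(y)$ be the largest $n<\omega$ with
$y\in\cl(\Is(Y^{(n)}))$, or $0$ if there is no largest such $n$. Both
notions are local: if $V$ is open in $Y$, then $\Bd(V)=V\cap\Bd(Y)$, and
$\hgt^V$ is the restriction of $\hgt^Y$. An \emph{$n$-tag} is a compact
space $K$ such that $\Bd(K)$ consists of a single point $k$, and
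$\hgt^K(k)=n$.

Let $P=\ker(X)$. We first show that every nonempty open subset $U$ of $P$
contains an $n$-tag. Note that $U$ contains a nonempty compact set without
isolated points, namely the closure of a smaller open subset of $P$. So
$U$ contains distinct points $k,d_0,d_1,\dots$ with $d_i\to k$. Working in
$P$, take a tight system of neighborhoods $U_i\subseteq U$ of the $d_i$.
If $F_i\subseteq U_i$ are compact and each $F_i^{(n)}$ is a singleton,
then $K=\{k\}\cup\bigcup_iF_i$ is compact and $K^{(n+1)}=\{k\}$. By
induction on $n$, therefore, every nonempty open subset of $P$ contains a
compact set whose $n$-th derivative is a singleton. Now let $F_i$ be such
a set for even $i$, and a nonempty compact set without isolated points for
odd $i$. Then $\ker(K)=\{k\}\cup\bigcup_{i\text{ odd}}F_i$, and $K$ is an
$n$-tag.

Put $E=\Is(\Bd(X))$ and $Z=\cl(E)\subseteq P$, and let $e$ be the
restriction of $\hgt^X$ to $E=\Is(Z)$. For every $n$ there is a clopen
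$n$-tag in $X$, so $E$ is infinite. We show that $e$ is universal.

Let $c$ be a coloring of $Z$. Take a tight system $\{U_d\}$ for $E$ in
$P$, and for each $d\in E$ a $c(d)$-tag $K_d\subseteq U_d$, with
$\Bd(K_d)=\{k_d\}$. The space
\[
Y=\acc(E)\cup\bigcup_{d\in E}K_d
\]
is compact, and each $K_d$ is clopen in it. So $\Bd(Y)\cap K_d=\{k_d\}$.
As $\Bd(Y)$ is closed, Lemma~\ref{tight}(b) shows that
$\Bd(Y)=\acc(E)\cup\{k_d\mid d\in E\}$, and gives a homeomorphism
$j:Z\to\Bd(Y)$ with $j(d)=k_d$. Let $g$ be a homeomorphism of $Y$ onto a
clopen subset of $X$, and put $h=g\circ j$. By locality, $h(Z)$ is an open
subset of $\Bd(X)$, and for $d\in E$ we have $h(d)\in E$ and
$e(h(d))=c(d)$. Hence $h(Z)$ is contained in $Z$ and is open in $Z$.
\end{proof}

\parthead{3. There are no universal colorings.}
Step~1 below uses a spare color to make distinct objects incomparable. We
took this idea from the construction of antichains by Bezhanishvili and
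Kornell \cite[Lemma~2.4]{BK}. Step~2 passes from incomparable objects to
sets of them, as is done in \cite[Section~2]{Sh} and in the proliferation
systems of \cite{BR}. Step~3 uses the classical almost disjoint families
of Sierpi\'nski \cite{Si}.

\begin{prop}\label{none}
No member of $\CII$ has a universal coloring.
\end{prop}

\begin{proof}
Suppose that $e$ is a universal coloring of $Z\in\CII$, and let
$E=\Is(Z)$. A \emph{symmetry} is a homeomorphism between open subsets of
$Z$ which preserves the values of $e$. Points $x$ and $y$ are
\emph{equivalent}, written $x\sim y$, if some symmetry takes $x$ to $y$.
A family of points $(x_i)_{i\in I}$ is \emph{independent} if each $x_i$
has a neighborhood containing no point equivalent to any $x_j$ with
$j\neq i$. The points of such a family are pairwise inequivalent, and they
form a relatively discrete set.

For $S\subseteq E$, with characteristic function $\chi_S$, fix an open
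embedding $h_S:Z\to Z$ such that
\[
e(h_S(d))=2e(d)+\chi_S(d)\qquad\text{for all }d\in E.
\]
The right side determines both $e(d)$ and $\chi_S(d)$. So if $\varphi$ is
a symmetry, then $h_T^{-1}\circ\varphi\circ h_S$, on its natural domain,
is a symmetry which takes points of $S$ to points of $T$. Consequently,
\begin{equation}\tag{$*$}
\text{if $x\in\cl(S)$ and $h_S(x)\sim h_T(y)$,
then $y\in\cl(T)$ and $x\sim y$.}
\end{equation}

Let $\Sigma$ be the set of limits of one-to-one sequences in $E$. It is
nonempty, and every open embedding of $Z$ in itself maps $\Sigma$ into
$\Sigma$. Let $\tau$ be the number of equivalence classes which meet
$\Sigma$. The embeddings belonging to the constant colorings send a given
point to pairwise inequivalent points, so $\tau$ is infinite. We shall
find more than $\tau$ pairwise inequivalent points in $\Sigma$.

\smallskip
{\bf Step 1.} \emph{There is an independent family of size $\tau$.}

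Let $x_i\in\Sigma$, $i<\tau$, be pairwise inequivalent, and choose
$S_i\subseteq E$ with $\acc(S_i)=\{x_i\}$. If
$h_{S_j}(x_j)\sim h_{S_i}(y)$, then by $(*)$ the point $y$ lies in
$\cl(S_i)$ and is equivalent to $x_j$. So $y$ is not isolated. Hence
$y=x_i$, and $i=j$. Thus the neighborhoods $h_{S_i}(Z)$ show that the
points $h_{S_i}(x_i)$ are independent.

\smallskip
{\bf Step 2.} \emph{Let $D$ be an independent set and $\mathcal A$ a
family of subsets of $D$. Suppose that points $y_A$, $A\in\mathcal A$,
satisfy $y_A\in\cl(A\setminus B)$ for all distinct $A,B\in\mathcal A$.
Then there are sets $S_A\subseteq E$ such that the points $h_{S_A}(y_A)$
are independent.}

Take a tight system $\{U_d\}$ for $D$ whose members witness the
independence of $D$, and compact neighborhoods $F_d\subseteq U_d$ of the
points $d$. Put $S_A=E\cap\bigcup_{d\in A}F_d$. By the density of $E$ and
Lemma~\ref{tight}(a),
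\[
A\subseteq\cl(S_A)\subseteq\acc(D)\cup\bigcup_{d\in A}F_d .
\]
Suppose that $A\neq B$, and that some symmetry takes $h_{S_A}(y_A)$ into
the open set $h_{S_B}(Z)$. Then it also takes $h_{S_A}(d)$ into this set
for some $d\in A\setminus B$. By $(*)$, $d$ is equivalent to a point
$z\in\cl(S_B)$. By independence, $z\notin F_b$ for $b\in B$. So
$z\in\acc(D)$. But $z$, being equivalent to $d$, has a neighborhood with
no point equivalent to a member of $D\setminus\{d\}$. This contradiction
shows that the neighborhoods $h_{S_B}(Z)$ witness independence.

\smallskip
{\bf Step 3.} \emph{There is an independent family of size greater than
$\tau$.}

Let $\kappa$ be the least cardinal with $2^\kappa>\tau$. Then
$\omega\le\kappa\le\tau$, and the tree of binary sequences of length less
than $\kappa$ has at most $\tau$ nodes. By Step~1 we may identify its
nodes with the points of an independent set. Let $\mathcal A$ be the set
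of its $2^\kappa$ branches. Each branch has $\kappa$ nodes, and two
branches share fewer than $\kappa$. By compactness, for each
$A\in\mathcal A$ there is a point $y_A$ all of whose neighborhoods contain
$\kappa$ points of $A$. Now apply Step~2.

\smallskip
Finally, divide the independent set of Step~3 into more than $\tau$
disjoint infinite sets. From each of them extract a one-to-one convergent
sequence $A$, and let $y_A$ be its limit. Applying Lemma~\ref{tight}(b)
with all $k_d$ in $E$, we see that $y_A\in\Sigma$. By Step~2 there are
more than $\tau$ pairwise inequivalent points $h_{S_A}(y_A)$, and they all
lie in $\Sigma$. This contradicts the definition of $\tau$.
\end{proof}

Propositions~\ref{exists} and~\ref{none} together prove
Theorem~\ref{scat}.

\section{Obstructions to being an ordinal space}\label{s3}

The CO property is not used in this section. Recall that a compact
scattered space is zero-dimensional and has a dense set of isolated
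points.

Points $x\in X$ and $y\in Y$ have the same \emph{type} if some
homeomorphism between open neighborhoods of $x$ and $y$ takes $x$ to $y$.
The set of points of type $t$ in $X$ is denoted by $X[t]$. For an infinite
regular cardinal $\kappa$ let $s_\kappa$ be the type of the last point of
$\kappa+1$. A point is \emph{exceptional} if its type does not occur in
any ordinal. The exceptional points of $X$ form a closed set $\Ex(X)$. If
$X$ is compact and $F\subseteq X$ is closed, then
$\Ex(F)\subseteq\Ex(X)$. A compact space without exceptional points is a
finite sum of ordinal spaces, and so it is an ordinal space.

\begin{prop}\label{basic}
Let $Y$ be a basic space with center $p$.

{\rm(a)} The point $p$ has arbitrarily small clopen neighborhoods
homeomorphic to $Y$, and it is the last point of a copy of $\nu(Y)+1$
in $Y$.

{\rm(b)} The point $p$ is exceptional, and $Y[s_\kappa]=\emptyset$ for
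every regular $\kappa\ge\nu(Y)$.
\end{prop}

\begin{proof}
Part (a) is clear. The point $p$ has no countable neighborhood base, and
it is an accumulation point of two closed sets which meet only in $p$.
This cannot happen in an ordinal, since two clubs in an ordinal of
uncountable cofinality intersect. Every other point of $Y$ has a
neighborhood of size less than $\nu(Y)$, so its type is not $s_\kappa$.
\end{proof}

Stationary sets are used in \cite[Section~5]{BR} to distinguish certain
ordered spaces. We attach a stationary set directly to a type, by the
usual method of filtrations.

\begin{defn}
Let $F$ be compact and scattered, $p\in F$ be non-isolated, and $\lambda$
be an uncountable regular cardinal. A \emph{$\lambda$-filtration} at $p$
is an increasing sequence $(O_\alpha)_{\alpha<\lambda}$ of open sets with
union $F\setminus\{p\}$, such that $p\notin\cl(O_\alpha)$ for all
$\alpha$, and $O_\delta=\bigcup_{\alpha<\delta}O_\alpha$ for limit
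$\delta$. Its \emph{defect} is the set of $\alpha$ for which
$\cl(O_\alpha)$ is not open.
\end{defn}

\begin{prop}\label{defect}
The defects of two $\lambda$-filtrations at points of the same type agree
on a club. A point which has a filtration with stationary defect is
exceptional.
\end{prop}

\begin{proof}
If $V$ is a clopen neighborhood of $p$, then
$F\setminus V\subseteq O_\alpha$ for all large $\alpha$. So intersecting a
filtration with $V$ changes its defect only on a bounded set. For the
first claim we may therefore assume that both filtrations are at the same
point of the same space. By compactness, each member of either one is
contained in a member of the other. Hence they coincide on a club.

If $p$ is not exceptional, we may likewise assume that $F=\gamma+1$ and
$p=\gamma$. The suprema of the $O_\alpha$ show that $\cf(\gamma)=\lambda$.
So there is a $\lambda$-filtration by initial segments, and its defect is
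empty.
\end{proof}

\begin{theorem}\label{structure}
Let $K\in\CII$ be scattered, with $\Ex(K)=\{p\}$. Then at least one of the
following holds.
\begin{itemize}
\item[\rm(1)] $K$ contains a copy of a basic space with center $p$.
\item[\rm(2)] There are closed sets $F_n\subseteq K$, $n<\omega$, such
that $\Ex(F_n)=\{p\}$ and the types of $p$ in the $F_n$ are pairwise
distinct.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that (1) fails. Let $f$ map a compact ordered space $L$
continuously onto $K$, and put $O=K\setminus\{p\}$ and $G=f^{-1}(O)$.
Every compact subset of $O$ is an ordinal space. A \emph{spoke} is a
sequence $(c_\alpha)_{\alpha<\lambda}$ in $O$, with $\lambda$ an infinite
regular cardinal, which becomes an embedding of $\lambda+1$ on setting
$c_\lambda=p$. As (1) fails, a spoke of uncountable length meets every
spoke.

The maximal convex subsets of $L$ contained in $G$ are open, and we call
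them \emph{components}. The preimage of a compact subset of $O$ meets only
finitely many components. So if we choose a point in each of $\kappa$
components, $\kappa$ infinite, then their images form a discrete set of
size $\kappa$ whose only accumulation point is $p$. Hence there are only
countably many components, and if there are infinitely many, then there is
a spoke of length $\omega$.

Suppose that a component $J$ has no last point. Then $f(\sup J)=p$. Choose
a strictly increasing continuous sequence $(a_\alpha)$, cofinal in $J$,
whose length is a regular cardinal. As $f(a_\alpha)\to p$, each value
$f(a_\alpha)$ is taken on a bounded set of indices. After passing to a
closed cofinal subsequence the values are distinct, and so they form a
spoke. Do the symmetric thing for each component with no first point,
keeping the decreasing sequence below the increasing one if a component
has both. We call the chosen sequences \emph{ends}.

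If no end is uncountable, then $G$ and $O$ are $\sigma$-compact. Then $O$
is the union of disjoint compact open sets $W_n$, $n<\omega$, and $K$ is
the ordinal space $W_0+W_1+\dots+\{p\}$. This is impossible, since $p$ is
exceptional. So we may fix a spoke $(c_\alpha)_{\alpha<\lambda}$ of
uncountable length which is the image of an end.

\smallskip
{\bf Claim 1.} \emph{Every spoke $(d_\beta)_{\beta<\mu}$ has length
$\lambda$, and $d_\alpha=c_\alpha$ for a club of $\alpha$.}

Tails of spokes are spokes, so the common points of the two spokes are
cofinal in both. By regularity $\mu=\lambda$. Above any given index we can
choose $\alpha_n,\beta_n$, $n<\omega$, with $c_{\alpha_n}=d_{\beta_n}$ and
$\max(\alpha_n,\beta_n)<\min(\alpha_{n+1},\beta_{n+1})$. Their common
supremum $\delta$ satisfies $c_\delta=d_\delta$. So the closed set of
indices at which the spokes agree is unbounded. This proves Claim~1.

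\smallskip
{\bf Claim 2.} \emph{After restricting $(c_\alpha)$ to a club and
reindexing, there is a $\lambda$-filtration $(O_\alpha)$ at $p$ such that
$\cl(O_\alpha)\setminus O_\alpha=\{c_\alpha\}\subseteq O_{\alpha+1}$ for
all $\alpha$.}

By Claim~1 there is no spoke of length $\omega$. So there are finitely
many components, and finitely many ends $(a^j_\alpha)_{\alpha<\lambda}$,
$j<m$. Restricting to a club, we may assume that $f(a^j_\alpha)=c_\alpha$
for all $j$ and $\alpha$. Obtain $G_\alpha$ from $G$ by deleting, for each
$j$, the point $a^j_\alpha$ and the part of its component which lies
beyond it in the direction of the $j$-th end. The $G_\alpha$ are open,
increase continuously, and have union $G$. For limit $\alpha$,
\[
\cl(G_\alpha)\setminus G_\alpha=\{a^j_\alpha\mid j<m\}
\subseteq G_{\alpha+1}.
\]
Each $f^{-1}(f(\cl(G_\alpha)))$ is a compact subset of $G$, so it lies in
some $G_\beta$. Hence $f^{-1}(f(G_\alpha))=G_\alpha$ for a club of limit
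ordinals $\alpha$. For these $\alpha$ the set $O_\alpha=f(G_\alpha)$ is
open, omits $c_\alpha$, and has closure $O_\alpha\cup\{c_\alpha\}$.
Reindexing along this club proves Claim~2.

\smallskip
Let $S$ be the defect of this filtration. Suppose that $S$ is not
stationary. Restricting to a club once more, we may assume that every
$K_\alpha=\cl(O_\alpha)$ is open. Put $K_\lambda=K$ and $c_\lambda=p$.
Then $K$ is partitioned into the clopen ordinal spaces $K_0$ and
$K_{\alpha+1}\setminus K_\alpha$, and the singletons
$\{c_\delta\}=K_\delta\setminus\bigcup_{\alpha<\delta}K_\alpha$ for limit
$\delta\le\lambda$. Give each piece a well ordering which induces its
topology, and arrange the pieces in the order of their indices. This well
orders $K$, with last point $p$. The identity map from the order topology
to the given topology is continuous at the points of the clopen pieces,
since these pieces are open intervals. It is continuous at $c_\delta$
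because, by compactness, every neighborhood of $c_\delta$ contains
$K_\delta\setminus K_\alpha$ for some $\alpha<\delta$. So $K$ is an
ordinal space, a contradiction.

Thus $S$ is stationary. The sets
$R_\alpha=O_{\alpha+1}\setminus\cl(O_\alpha)$ are open and pairwise
disjoint, and they contain no $c_\beta$. Moreover $\alpha\in S$ iff
$c_\alpha\in\cl(R_\alpha)$. For $T\subseteq S$ put
\[
F_T=K\setminus\bigcup_{\alpha\in\lambda\setminus T}R_\alpha .
\]
The sets $O_\alpha\cap F_T$ form a $\lambda$-filtration at $p$ in $F_T$.
For limit $\alpha$ the closure of $O_\alpha\cap F_T$ is obtained by adding
$c_\alpha$. It fails to be open in $F_T$ iff
$c_\alpha\in\cl(R_\alpha\cap F_T)$, that is, iff $\alpha\in T$. So the
defect of this filtration agrees with $T$ on the limit ordinals. By
Solovay's theorem, $S$ has pairwise disjoint stationary subsets $T_n$,
$n<\omega$. By Proposition~\ref{defect}, the sets $F_{T_n}$ satisfy (2).
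\end{proof}

\section{Two lemmas about types in CO spaces}\label{s4}

In this section and the next, $X\in\CII$ is a CO space. By
Theorem~\ref{scat} it is scattered. The two lemmas are variants of
Proposition~4.6 and Theorem~4.2 of \cite{BR}.

\begin{lemma}\label{count}
If $X[t]$ is finite, then $F[t]\subseteq X[t]$ for every closed
$F\subseteq X$.
\end{lemma}

\begin{proof}
Suppose that $y\in F[t]\setminus X[t]$. Choose a clopen set
$W\supseteq X[t]$ with $y\notin W$. Then $W\cup F$ has more points of type
$t$ than $X$ has, so it has no clopen copy in $X$.
\end{proof}

A nonempty compact scattered space does not contain two disjoint copies of
itself (see also \cite[Theorem~7]{KKS}). Indeed, its last nonempty
derivative is finite. Every embedding of the space in itself maps this
set into itself, and hence onto itself.

\begin{lemma}\label{finite}
Let $M\subseteq K$ be compact spaces, and let $p\in M$ have type $s$ in
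$M$ and type $t$ in $K$. If $K[s]=M[t]=\emptyset$, then $X[t]$ is finite.
\end{lemma}

\begin{proof}
The points of $T=X[t]$ all have the same Cantor--Bendixson rank, so $T$ is
relatively discrete. Suppose that $T$ is infinite. Then $Q=\acc(T)$ is
nonempty, compact and scattered. By Lemma~\ref{tight}, the points
$z\in\Is(Q)$ have pairwise disjoint clopen neighborhoods $W_z$ in $X$ with
$W_z\cap Q=\{z\}$. The only accumulation point of $W_z\cap T$ is $z$.
Choose a partition $T=A\cup B$ which divides every $W_z\cap T$ into two
infinite sets. As $\Is(Q)$ is dense in $Q$, we have $\acc(A)=\acc(B)=Q$.

Let $\{U_x\}$ be a tight system for $T$. For $x\in T$ choose a clopen
neighborhood $V_x\subseteq U_x$ of $x$, and a homeomorphism of $V_x$ onto
an open subset of $K$ which takes $x$ to $p$. Let $M_x\subseteq V_x$ be
the preimage of $M$. Consider the compact sets
\[
H_0=Q\cup\bigcup_{x\in T}V_x,\qquad
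H_1=Q\cup\bigcup_{x\in A}V_x\cup\bigcup_{x\in B}M_x ,
\]
and let $g_i$ be a homeomorphism of $H_i$ onto a clopen subset of $X$. In
both spaces the points of $A$ have type $t$. So $g_i(A)\subseteq T$, and
therefore $g_i(Q)\subseteq Q$.

In $H_1$ the points of $B$ have type $s$, so
$g_1(Q)\subseteq\cl(X[s])$. On the other hand, $H_0$ has no point of type
$s$. There is none in $V_x$, because $K[s]=\emptyset$. There is none in
$Q$, because the points of $Q$ are limits of points of type $t$, while
$M[t]=\emptyset$. Hence the open set $g_0(H_0)$ misses $\cl(X[s])$. So
$g_0(Q)$ and $g_1(Q)$ are disjoint copies of $Q$ in $Q$, which is
impossible.
\end{proof}

\section{The exceptional points of a CO space}\label{s5}

The proof of the next proposition follows that of
\cite[Proposition~7.1]{BR}.

\begin{prop}\label{types}
The isolated points of $\Ex(X)$ have only finitely many types in $X$.
\end{prop}

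\begin{proof}
Otherwise there are points $x_n\in\Is(\Ex(X))$, $n<\omega$, of pairwise
distinct types, and we may assume that they converge to a point $x$.
Choose a tight system of clopen neighborhoods $V_n$ of the $x_n$ with
$V_n\cap\Ex(X)=\{x_n\}$. For infinite $A\subseteq\omega$ let $t_A$ be the
type of $x$ in the compact set $K_A=\{x\}\cup\bigcup_{n\in A}V_n$. Note
that $\Ex(K_A)=\{x\}\cup\{x_n\mid n\in A\}$.

Suppose that $A\subseteq B$ and $B\setminus A$ is infinite. Every
neighborhood of $x$ in $K_B$ contains some $x_n$ with $n\notin A$, and the
type of this point does not occur in $K_A$. So $t_A\neq t_B$. In both
spaces $x$ is the only accumulation point of exceptional points, and hence
$K_B[t_A]=K_A[t_B]=\emptyset$. By Lemmas~\ref{finite} and~\ref{count}, the
type of $x$ in $X$ is $t_B$.

Now take infinite sets $A\subseteq B\subseteq C$ with $B\setminus A$ and
$C\setminus B$ infinite. Then the type of $x$ in $X$ equals both $t_B$ and
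$t_C$, although $t_B\neq t_C$.
\end{proof}

\begin{prop}\label{local}
The set $\Ex(X)$ is finite, and each of its points has arbitrarily small
clopen neighborhoods which are homeomorphic to a basic space.
\end{prop}

\begin{proof}
Let $p$ be isolated in $\Ex(X)$, and apply Theorem~\ref{structure} to a
clopen set $K$ with $K\cap\Ex(X)=\{p\}$. Alternative (2) is impossible,
since clopen copies of the $F_n$ would contradict
Proposition~\ref{types}. So $p$ is the center of a basic space
$Y\subseteq X$. Let $t$ be the type of $p$ in $Y$. By
Proposition~\ref{basic}, Lemma~\ref{finite} applies to $Y$ and a copy
$M\subseteq Y$ of $\nu(Y)+1$. So $X[t]$ is finite, and by
Lemma~\ref{count} the type of $p$ in $X$ is $t$. Now
Proposition~\ref{basic}(a) gives the required neighborhoods of $p$.

We have seen that the isolated points of $\Ex(X)$ have finitely many
types, and that each of these types occurs finitely often. So
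$\Is(\Ex(X))$ is finite. Being dense in $\Ex(X)$, it is all of $\Ex(X)$.
\end{proof}

\section{The classification}\label{s6}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Let $X\in\CII$ be a nonempty CO space. By Proposition~\ref{local},
$\Ex(X)$ is covered by finitely many disjoint clopen basic spaces
$Y_0,\dots,Y_{k-1}$. The rest of $X$ is compact and has no exceptional
points, so we may identify it with an ordinal $\beta$ which is $0$ or a
successor. If $k=0$, we are done.

Otherwise let $\nu=\max_{i<k}\nu(Y_i)$. By Proposition~\ref{basic}, no
$Y_i$ contains a point of $X[s_\nu]$, yet the center of some $Y_i$ has
type $s_\nu$ in a closed subspace of $X$. By Lemma~\ref{count},
$X[s_\nu]$ is infinite. So $\beta$ contains infinitely many ordinals of
cofinality $\nu$. The $n$-th of these is at least $\nu\cdot n$, and hence
$\beta\ge\nu\cdot\omega$. As $\beta$ is not a limit ordinal,
$\beta>\nu\cdot\omega\ge\alpha(Y_i)$ for all $i<k$.

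(b) Let $X=\beta\oplus Y_0\oplus\dots\oplus Y_{k-1}$ be as in (a).
Collapsing the set of limit ordinals of $\omega_1+1$ to a point gives
$X_{\aleph_1}$. The other possible summands are ordered spaces, and
$\CII$ is closed under finite sums. So $X\in\CII$.

We already know that $\beta$ is a CO space, so assume that $k>0$ and put
$\nu=\max_{i<k}\nu(Y_i)$. An uncountable closed subset of $X_{\aleph_1}$
is homeomorphic to $X_{\aleph_1}$. A closed subset of $X_{\lambda,\mu}$
which accumulates at the center from both sides is homeomorphic to
$X_{\lambda,\mu}$, because $\lambda$ and $\mu$ are regular. Every other
closed subset of a space $Y_i$ embeds in $(\nu+1)\oplus(\nu+1)$. Therefore
a closed set $F\subseteq X$ is homeomorphic to
$R\oplus\bigoplus_{i\in I}Y_i$, where $I\subseteq k$ and $R$ is a closed
subset of the ordinal $(\nu+1)\cdot 2k+\beta$. This ordinal equals
$\beta$, since $\beta\ge\nu\cdot\omega$. So $R$ has a clopen copy in
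$\beta$, and $F$ has a clopen copy in $X$.
\end{proof}

\end{document}
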